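\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\LL}{\mathbb{L}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Gz}{\mathbb{G}_0}
\newcommand{\coll}{\mathrm{Coll}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\bs}{\mathrm{bs}}
\newenvironment{claimproof}{\noindent\textit{Proof of Claim}.}{\hfill$\square$(Claim)\medskip}

\begin{document}

\title{Glimm--Effros dichotomy in generalized Solovay model}
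\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Glimm--Effros dichotomy in the generalized Solovay model for an uncountable regular cardinal $\mu$. Every set either injects into the power set of an ordinal or contains the quotient of $2^\mu$ by a member of an explicit family of Borel subrelations of $E_0$. For $\mu=\omega$ a single obstruction suffices. We show that the least number of obstructions is $2^\mu$ if $\mu$ is a successor cardinal or is not weakly compact in $L$, and that it is exactly $2^{\aleph_0}$ if $\mu$ is an indestructibly measurable cardinal. We also characterize the sets which contain $2^\mu/E_0$, and we find linear orders which embed into no lexicographic power of $2$.
\end{abstract}

\section{Introduction}

In the model of Solovay \cite{Sol}, quotients of the reals obey two dichotomies. The first is the perfect set dichotomy, due to Stern \cite{Ste}: a quotient is well-orderable or has a perfect set of classes. The second is the Glimm--Effros dichotomy. Call a set \textit{smooth} if it injects into the power set of an ordinal. Kanovei \cite{Kan} proved that in the Solovay model a quotient of the reals is either smooth or contains $2^\omega/E_0$, where $E_0$ is eventual equality. This extends the theorem of Harrington, Kechris and Louveau \cite{HKL} on Borel equivalence relations. Hjorth \cite{Hj} obtained the corresponding theorem for $L(\mathbb{R})$ under determinacy.

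Sakai and Tanno \cite{ST} carried the first dichotomy to the generalized Solovay model for an uncountable regular $\mu$. In this paper we treat the second. The known results are negative. Friedman, Hyttinen and Kulikov \cite{FHK} and Kulikov \cite{Kul} found, under various hypotheses, many Borel equivalence relations on $2^\mu$ lying strictly between equality and $E_0$ in Borel reducibility. Casarosa and Schlicht \cite{CS} showed that the $G_0$-dichotomy of \cite{KST}, which underlies the modern proofs of both dichotomies \cite{Mil}, fails for closed graphs on $2^\mu$. These results do not tell whether some other relation, or some small family of relations, can take the place of $E_0$. We answer this question.

We use the following settings.
\begin{itemize}
\item[$(\ast)$] In $V$, $\mu$ is an uncountable regular cardinal and $\kappa>\mu$ is inaccessible. $G$ is $\coll(\mu,{<}\kappa)$-generic over $V$, and $W=\mathrm{HOD}^{V[G]}_{V\cup(\mu^\mu)^{V[G]}}$ is the generalized Solovay model.
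\item[$(\ast\ast)$] $(\ast)$ holds, and in $V$ the poset $\coll(\mu,\xi)$ forces that $\mu$ is measurable whenever $\mu\le\xi<\kappa$.
\end{itemize}
The last requirement holds if $\mu$ is a supercompact cardinal made indestructible as in Laver \cite{Lav}.

Fix $s_\delta\in 2^\delta$ for $\delta<\mu$ so that every member of $2^{<\mu}$ is extended by some $s_\delta$. Let $\Gz$ be the oriented forest on $2^\mu$ whose edges are the pairs $(s_\delta\cat 0\cat c,\ s_\delta\cat 1\cat c)$. We call $\delta$ the \textit{letter} of this edge.

\begin{definition}\label{def:tree}
An equivalence relation $R$ on $2^\mu$ is a \textit{tree relation} if the following hold.
\begin{enumerate}
\item[(T1)] $R$-equivalent points are connected in $\Gz$.
\item[(T2)] If $s,t\in2^\delta$ and $s\cat c$, $t\cat c$ are connected, then the truth value of $(s\cat c)\,R\,(t\cat c)$ is independent of $c\in2^\mu$.
\item[(T3)] No edge belongs to $R$. If $(x,y)$ and $(x,z)$ are edges, then $y\,R\,z$.
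\end{enumerate}
\end{definition}

For example, being joined by a path of even length is a tree relation. Each tree relation is a union of $\mu$ closed sets and is contained in $E_0$.

\begin{theorem}\label{thm:dich}
Assume $(\ast)$. In $W$, exactly one of the following holds for each set $X$.
\begin{enumerate}
\item $X$ is smooth.
\item $2^\mu/R$ injects into $X$ for some tree relation $R$.
\end{enumerate}
If $X=\mu^\mu/E$ for an equivalence relation $E$, then in case 1 $X$ injects into $2^{<\kappa}$, and in case 2 some tree relation continuously reduces to $E$.
\end{theorem}

A family of non-smooth sets of $W$ is a \textit{basis} if, in $W$, each non-smooth set admits an injection from a member of the family. Let $\bs(\mu)$ be the least cardinality of a basis, computed in $V[G]$. Kanovei's theorem is the analogue of ``$\bs(\omega)=1$''. Our main theorem computes $\bs(\mu)$.

\begin{theorem}\label{thm:main}
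Assume $(\ast)$.
\begin{enumerate}
\item $2^{\aleph_0}\le\bs(\mu)\le2^\mu$.
\item If $\mu$ is a successor cardinal, or is not weakly compact in $L$, then $\bs(\mu)=2^\mu$.
\item If $(\ast\ast)$ holds, then $\bs(\mu)=2^{\aleph_0}<\mu$.
\end{enumerate}
\end{theorem}

So no countable list of obstructions ever suffices, and the existence of a basis smaller than $2^\mu$ is a large cardinal property of $\mu$. The lower bounds are witnessed by tree relations, so they apply even if one only wants a basis for the Borel equivalence relations. The basis in part 3 consists of the tree relations which depend only on the finite pattern of a path. We do not know $\bs(\mu)$ for the remaining cardinals, for instance when $\mu$ is weakly compact but not measurable.

The classical dichotomy has a second form, in which $E_0$ is the least relation carrying an ergodic measure. This form survives with $E_0$ itself.

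\begin{theorem}\label{thm:E0}
Assume $(\ast)$. In $W$, the set $2^\mu/E_0$ injects into $X$ if and only if $X$ carries a nonprincipal ultrafilter closed under well-ordered intersections. If $X=\mu^\mu/E$, this holds if and only if $E_0$ continuously reduces to $E$.
\end{theorem}

As an application, we show that the theorem of Harrington, Marker and Shelah \cite{HMS} on Borel linear orders fails badly at $\mu$ (Corollary \ref{cor:lin}).

We use the nice generic filters of \cite{ST}. The idea of adding a continuous map by a forcing whose quotients by branches are closed is due to Schlicht \cite{Sch}, and was developed for open hypergraphs by Schlicht and Szir\'aki \cite{SS}. In \S\ref{sec:hom} we extend it to forests whose edges carry generic objects of their own. Theorems \ref{thm:dich} and \ref{thm:E0} are proved in \S\ref{sec:dich}, and Theorem \ref{thm:main} in \S\ref{sec:basis}.

\section{Preliminaries}\label{sec:pre}

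We assume $(\ast)$ throughout and work in $V[G]$ unless stated otherwise. There $\mu^{<\mu}=\mu$ and $2^\mu=\mu^+=\kappa$, and every sequence of length $<\mu$ of elements of $V$ is in $V$. The spaces $\mu^\mu$ and $2^\mu$ carry the bounded topology.

We present the L\'evy collapse as the ${<}\mu$-support product $\LL$ of the trees $\xi^{<\mu}$ for $\mu\le\xi<\kappa$. We write $\LL_\nu$ and $G_\nu$ for the parts below $\nu$. See \cite{Cum} and \cite[\S4.1]{ST} for items 1 and 2 below. Item 3 is due to Vop\v{e}nka and H\'ajek; see \cite[\S3.5]{Gri}.

\begin{fact}\label{fact:levy}
\begin{enumerate}
\item $\LL$ is weakly homogeneous and $\kappa$-c.c.
\item If $\xi=\xi^{<\mu}$ is regular and $A$ is a $\mu$-closed poset of size at most $\xi$, then $A\times\xi^{<\mu}$ is forcing equivalent to $\xi^{<\mu}$. Hence $\LL$ is forcing equivalent to each of its tails, and to $A\times\LL$ for each $\mu$-closed $A$ of size $<\kappa$.
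\item If two generic ultrafilters on a complete Boolean algebra generate the same extension of $V$, then an automorphism in $V$ maps one to the other.
\end{enumerate}
\end{fact}

A set is \textit{$V$-definable} if it is definable in $V[G]$ from parameters in $V$. The class $V$ is itself definable in this way \cite{Lav2}. By homogeneity, $V$-definable subsets of $V$ are in $V$. Each member of $W$ is $V[G_\nu]$-definable for some $\nu<\kappa$. Replacing $V$ by $V[G_\nu]$ preserves $(\ast)$ and does not change $W$. We call this \textit{absorbing parameters}. In particular we assume that $\mu^{<\mu}=\mu$ in $V$ and that $\langle s_\delta\mid\delta<\mu\rangle\in V$.

\begin{definition}
A \textit{closed poset} is a partial order in $\mathcal{H}_\kappa^V$ in which each nonempty decreasing sequence of length $<\mu$ has an infimum. A map $\pi\colon A\to B$ in $V$ between closed posets is a \textit{continuous projection} if it preserves the order and these infima, and for all $a\in A$ and $b\le\pi(a)$ there is $a'\le a$ with $\pi(a')\le b$. A filter $h$ on a closed poset is \textit{nice} if it is generic over $V$ and $V[G]$ is an $\LL$-generic extension of $V[h]$.
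\end{definition}

For a filter $h$ on $A$, let $\pi(h)$ be the filter generated by $\pi[h]$. We identify a generic filter on $2^{<\mu}$ with its union.

\begin{lemma}\label{lem:nice}
Let $A$ be a closed poset.
\begin{enumerate}
\item Each condition of $A$ belongs to a nice filter.
\item If a nice filter $h$ on $A$ belongs to a $V$-definable set $Z$, then there is $a\in h$ such that all nice filters containing $a$ belong to $Z$.
\item If $\pi\colon A\to B$ is a continuous projection and $h$ is nice, then $\pi(h)$ is nice.
\item Each $x\in\mu^\mu$ is of the form $\sigma[h]$, where $h$ is a nice filter on some $\xi^{<\mu}$ and $\sigma\in\mathcal{H}_\kappa^V$ is a name for an element of $\mu^\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items 1 and 4 follow from Fact \ref{fact:levy}. For item 2, a statement about a nice $h$ holds in $V[G]$ if and only if $\LL$ forces it over $V[h]$. Take $a\in h$ which forces the latter.

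For item 3, let $g=\pi(h)$. As for any projection, $g$ is generic over $V$ and $h$ is generic over $V[g]$ for $\pi^{-1}[g]$. A decreasing sequence of length $<\mu$ in $\pi^{-1}[g]$ lies in $V$. The infimum of its image is in $g$ by genericity, so its own infimum is in $\pi^{-1}[g]$ by continuity. Thus $\pi^{-1}[g]$ is $\mu$-closed in $V[g]$, and Fact \ref{fact:levy}(2) applies there.
\end{proof}

\begin{lemma}\label{lem:edge}
Let $h,h'$ be nice filters on $P=\xi^{<\mu}$. There are a closed poset $Q$, continuous projections $\pi,\pi'\colon Q\to P$ and a nice filter $k$ on $Q$ with $\pi(k)=h$ and $\pi'(k)=h'$.
\end{lemma}

\begin{proof}
Let $A=P\times\LL$, regarded as a dense subset of its Boolean completion. Take $A$-generic filters $K=h\times H$ and $K'=h'\times H'$ with $V[K]=V[K']=V[G]$. Let $i\in V$ be an automorphism of the completion carrying $K$ to $K'$.

Infima of decreasing sequences of length $<\mu$ in $A$ are Boolean infima. So $Q^*=\{a\in A\mid i(a)\in A\}$ is closed under them. It is also dense: take the infimum of a decreasing $\omega$-sequence which alternates between $A$ and $i^{-1}[A]$. Put $A_\nu=P\times\LL_\nu$. Closing off under witnesses to the density of $Q^*$ and $i[Q^*]$, we find arbitrarily large $\nu<\kappa$ of cofinality $\mu$ such that
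\[
Q=\{a\in A_\nu\mid i(a)\in A_\nu\}
\]
and $i[Q]$ are both dense in $A_\nu$. Let $\pi(a)$ and $\pi'(a)$ be the first coordinates of $a$ and $i(a)$. These are continuous projections. The filter $k=K\cap Q$ is as required, because $V[k]=V[h][H_\nu]=V[h'][H'_\nu]$.
\end{proof}

The same proof with a trivial $P$ shows the following. If $G'$ is $\LL$-generic and $V[G']=V[G]$, then $V[G'_\nu]=V[G_\nu]$ for unboundedly many $\nu<\kappa$.

The next lemma is the product argument used in \cite[\S4.3]{ST}.

\begin{lemma}\label{lem:mutual}
Let $a$ be a $V$-definable function on the nice filters on $P=\xi^{<\mu}$. Suppose that for no $p\in P$ is $a$ constant on the nice filters containing $p$. Then $a(h)\ne a(h')$ whenever $h\times h'$ is nice.
\end{lemma}

\begin{proof}
Otherwise there are $p,p'$ such that $a(h)=a(h')$ for all nice $h\times h'$ containing $(p,p')$. Take nice $h_0,h_1\ni p$ with $a(h_0)\ne a(h_1)$, and apply Lemma \ref{lem:edge} to them to get $Q$ and $k$. By Lemma \ref{lem:nice}(1) over $V[k]$, there is $h'\ni p'$ such that $k\times h'$ is nice. By Lemma \ref{lem:nice}(3), $h_0\times h'$ and $h_1\times h'$ are nice. So $a(h_0)=a(h')=a(h_1)$, a contradiction.
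\end{proof}

Let $X\in W$ be nonempty. By the definition of $W$, there are an ordinal $\lambda$ and a surjection $\Xi\colon\lambda\times\mu^\mu\to X$ in $W$. We absorb parameters so that $\Xi$ is $V$-definable. If $X=\mu^\mu/E$, we take $\lambda=1$ and the quotient map. Call $c,d\in X$ \textit{indistinguishable} if they belong to the same $V$-definable sets.

Well-order in $V$ the triples $(\eta,P,\sigma)$ with $\eta<\lambda$ and with $P=\xi^{<\mu}$ and $\sigma$ as in Lemma \ref{lem:nice}(4). Each triple gives a function $a(h)=\Xi(\eta,\sigma[h])$ on the nice filters on $P$. For $c\in X$, let $\iota(c)$ consist of the least triple whose function takes the value $c$, together with the set
\[
t(c)=\{p\in P\mid c=a(h)\text{ for some nice }h\ni p\}.
\]

\begin{lemma}\label{lem:iota}
If $\iota(c)=\iota(d)$, then $c$ and $d$ are indistinguishable. Hence either $X$ is smooth or it has two distinct indistinguishable elements.
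\end{lemma}

\begin{proof}
Suppose $c=a(h)$ belongs to a $V$-definable set $Z$. By Lemma \ref{lem:nice}(2) there is $p\in h$ such that $a(h')\in Z$ for all nice $h'\ni p$. Since $p\in t(c)=t(d)$, we get $d\in Z$. For the last assertion, note that $\iota\in W$ and that its values can be coded by subsets of a fixed ordinal.
\end{proof}

If $\lambda=1$, there are only $\kappa$ triples, and the values of $\iota$ can be coded in $2^{<\kappa}$.

\section{Generic homomorphisms}\label{sec:hom}

\subsection{Forests and their labellings}

\begin{definition}
A \textit{forest system} is a sequence $\langle\Gamma_\delta\mid\delta<\mu\rangle\in V$, where $\Gamma_\delta$ is an oriented forest on $2^\delta$, with the following properties.
\begin{enumerate}
\item If $(s,t)$ is an edge and $c\in2^{<\mu}$ is nonempty, then $(s\cat c,t\cat c)$ is an edge. We say that it is \textit{inherited} from $(s,t)$.
\item At limit levels all edges are inherited.
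\item Each component of $\Gamma_{\delta+1}$ is either a copy $\{s\cat i\mid s\in C\}$ of a component $C$ of $\Gamma_\delta$, or consists of two such copies joined by one \textit{new} edge.
\end{enumerate}
Its \textit{limit} $\Gamma$ is the forest on $2^\mu$ whose edges are the pairs $(s\cat c,t\cat c)$ with $(s,t)$ an edge of some $\Gamma_\delta$.
\end{definition}

By induction on $\delta$, the components of $\Gamma_\delta$ have size $<\mu$. A finite path at a limit level, or in $\Gamma$, is inherited from a single earlier level.

\begin{lemma}\label{lem:fodor}
If $x,y$ are not connected in $\Gamma$, then $x\res\beta$ and $y\res\beta$ are not connected in $\Gamma_\beta$ for unboundedly many $\beta<\mu$.
\end{lemma}

\begin{proof}
Otherwise, for each large limit $\beta$ there is $\beta'<\beta$ such that $x\res\beta'$ and $y\res\beta'$ are connected and $x,y$ agree on $[\beta',\beta)$. By Fodor's lemma one $\beta'$ works for unboundedly many $\beta$. Then $x$ and $y$ are connected.
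\end{proof}

The forest $\Gz$ is the limit of the system whose only new edge at level $\delta+1$ is $(s_\delta\cat0,s_\delta\cat1)$. All vertices of a path in $\Gz$ agree above its largest letter. So this letter occurs exactly once, and it is the largest coordinate at which the endpoints differ. In this system restrictions of connected points are connected. By Lemma \ref{lem:fodor},
\begin{equation}\label{eq:conn}
x,y\text{ are connected in }\Gz\iff x\res\beta,\ y\res\beta\text{ are connected for all }\beta<\mu .
\end{equation}
Thus connectedness in $\Gz$ is smooth, in contrast to the case $\mu=\omega$. The same observation for equality modulo finite sets appears in \cite{CS}.

\begin{lemma}\label{lem:fibre}
Let $\pi_i\colon A_i\to P$ be continuous projections for $i=0,1$, and let $A=\{(a_0,a_1)\mid\pi_0(a_0)=\pi_1(a_1)\}$. If $\pi_0(a_0)$ and $\pi_1(a_1)$ are comparable, then some member of $A$ is below $(a_0,a_1)$. Hence $A$ is a closed poset whose coordinate maps are continuous projections.
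\end{lemma}

\begin{proof}
Extend $a_0$ and $a_1$ alternately $\omega$ times, so that the images form one decreasing sequence in $P$. By continuity the two infima have the same image.
\end{proof}

Fix continuous projections $\pi,\pi'\colon Q\to P$. A \textit{labelling} of an oriented forest $K$ of size $<\mu$ assigns $\ell(v)\in P$ to each vertex and $\ell(e)\in Q$ to each edge, so that
\[
\pi(\ell(e))=\ell(v)\quad\text{and}\quad\pi'(\ell(e))=\ell(v')\qquad\text{for }e=(v,v').
\]
The labellings form a closed poset $L(K)$, with order and infima computed pointwise.

\begin{lemma}\label{lem:restrict}
If $K$ is a tree and $J$ is a subtree, then restriction $L(K)\to L(J)$ is a continuous projection. In particular so is evaluation $L(K)\to P$ at any vertex.
\end{lemma}

\begin{proof}
Continuity is clear. Take a continuous increasing sequence $\langle K_j\mid j\le\theta\rangle$ of subtrees which starts with a single vertex, attaches one leaf at each step, passes through $J$ and ends with $K$. We show by induction on $j$ that the restrictions $L(K_j)\to L(K_i)$ for $i\le j$ and all evaluations $L(K_j)\to P$ are projections.

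The poset $L(K_{j+1})$ arises from $L(K_j)$ and $Q$ as in Lemma \ref{lem:fibre}, using evaluation at the vertex where the leaf is attached. So its maps to $L(K_j)$ and to $Q$ are projections. This gives the successor step.

Let $j$ be a limit, $\ell\in L(K_j)$ and $\ell_i\le\ell\res K_i$. For $i<\gamma\le j$ choose $\ell_\gamma\le\ell\res K_\gamma$ whose restrictions are below the earlier choices. We use the induction hypothesis at successor steps and pointwise infima at limit steps. Then $\ell_j\le\ell$ and $\ell_j\res K_i\le\ell_i$. Finally, each evaluation factors through some $L(K_i)$ with $i<j$.
\end{proof}

\subsection{Adding a homomorphism}

We say that $(Q,\pi,\pi')$ \textit{links} $p$ to $p'$ if there is $q\in Q$ with $\pi(q)\le p$ and $\pi'(q)\le p'$.

\begin{prop}\label{prop:hom}
Let $\Gamma$ be the limit of a forest system, and let $a$ be a $V$-definable function on the nice filters on $P$. Suppose that $(Q,\pi,\pi')$ links any two conditions, or that $\Gamma=\Gz$ and it links each condition to itself. Then in $W$ there is a map $x\mapsto h_x$ from $2^\mu$ to the nice filters on $P$ with the following properties.
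\begin{enumerate}
\item If $p\in h_x$, then $p\in h_y$ for all $y$ in a neighborhood of $x$.
\item If $(x,y)$ is an edge, then $h_x=\pi(k)$ and $h_y=\pi'(k)$ for a nice filter $k$ on $Q$.
\item If $x$ and $y$ are not connected, then $h_x\times h_y$ is nice.
\item If $s,t\in2^\delta$ are connected, then the truth value of $a(h_{s\cat c})=a(h_{t\cat c})$ is independent of $c\in2^\mu$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $K$ be a finite path from $s$ to $t$. A nice filter $g$ on $L(K)$ induces nice filters $g_s,g_t$ on $P$ by evaluation. Say that $\ell\in L(K)$ \textit{decides} if the truth value of $a(g_s)=a(g_t)$ is the same for all nice $g\ni\ell$. This notion is in $V$, and by Lemma \ref{lem:nice} the deciding labellings form a dense open set. Call a labelling of a component $C$ of some $\Gamma_\delta$ \textit{decisive} if its restriction to each path decides. By Lemma \ref{lem:restrict} and $|C|<\mu$, the decisive labellings are dense and open in $L(C)$.

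We define a poset $\HH$ in $V$. A condition $f$ assigns decisive labellings to fewer than $\mu$ components, of any levels, subject to two requirements.
\begin{itemize}
\item If $s$ is labelled, then so is each $s\res\beta$, and $f(s)\le f(s\res\beta)$.
\item If a labelled edge $e$ is inherited from $e'$, then $f(e)\le f(e')$.
\end{itemize}
We order $\HH$ by reverse inclusion. It is a closed poset.

\begin{claim}\label{cl:ext}
Let $C\notin\dom(f)$ be a component of $\Gamma_\delta$ such that all proper restrictions of its vertices are labelled by $f$. There is $\ell_0\in L(C)$ such that $f\cup\{(C,\ell)\}\in\HH$ for every decisive $\ell\le\ell_0$. If $\delta$ is a limit, we can take for $\ell_0$ the pointwise infimum of the earlier labels.
\end{claim}

\begin{claimproof}
The case $\delta=0$ is trivial. If $\delta$ is a limit, the pointwise infimum is a labelling because $\pi$ and $\pi'$ are continuous. If $\delta$ is a successor, give each of the one or two copies in $C$ the labelling of its original. Suppose there is a new edge. The labels of its endpoints are linked by some $q\in Q$; for $\Gz$ these labels are equal. Using Lemma \ref{lem:restrict}, apply Lemma \ref{lem:fibre} to join $q$ to the first copy, and again to join the result to the second copy.
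\end{claimproof}

The closure of a component under taking components of restrictions of vertices has size $<\mu$. Applying the claim level by level, we can extend any condition so that it labels a given $s\in2^{<\mu}$, without labelling anything new at higher levels.

Take a nice filter on $\HH$ and let $\Phi$ be its union. Then $\Phi\in W$, and $V[G]=V[\Phi][H]$ for an $\LL$-generic $H$. Let $h_x$ be the filter generated by $\{\Phi(x\res\beta)\mid\beta<\mu\}$. Property 1 is immediate.

Let $\bar x$ be either the sequence of vertices of a finite path in $\Gamma$, possibly of length $0$, or a pair of points which are not connected. Let $K$ be this path, or the forest with two vertices and no edge. Fix $\beta_0$ such that $\bar x\res\beta$ carries a copy of $K$ for $\beta\ge\beta_0$. Then $\Phi$ gives a decreasing sequence of labellings $\Phi(\bar x\res\beta)\in L(K)$.

\begin{claim}\label{cl:gen}
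The labellings $\Phi(\bar x\res\beta)$ generate a nice filter on $L(K)$.
\end{claim}

\begin{claimproof}
Take $\nu<\kappa$ with $\bar x\in V[\Phi][H_\nu]$, and an $\HH\times\LL_\nu$-name for $\bar x$. Let $r_0$ be a condition in the generic filter which decides $\bar x\res\beta_0$ and forces the above description of $\bar x$. Let $D$ be the set of $r=(f,c)\le r_0$ for which there is a limit ordinal $\delta>\beta_0$ such that:
\begin{itemize}
\item all components in $\dom(f)$ have level $<\delta$;
\item $r$ decides $\bar x\res\delta$, say as $\bar u$, and $f$ labels all proper restrictions of the members of $\bar u$;
\item in the case of a pair, the two members of $\bar u$ are not connected in $\Gamma_\delta$.
\end{itemize}
Here $\delta$ and $\bar u$ are determined by $r$. Points connected at a limit level have connected restrictions at all large smaller levels. So $D$ is closed under infima of decreasing sequences of length $<\mu$.

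The set $D$ is dense below $r_0$. Indeed, repeat the following $\omega$ times and take the infimum: choose a larger $\beta$ above all labelled levels, decide $\bar x\res\beta$, and label these nodes. In the case of a pair, use Lemma \ref{lem:fodor} in the extension to choose $\beta$ so that the two nodes are not connected.

Define $\rho\colon D\to L(K)$ by $\rho(r)=\inf_{\beta_0\le\beta<\delta}f(\bar u\res\beta)$. This map preserves the order and infima. To see that it is a projection, let $\ell\le\rho(r)$.

In the case of a path, let $C$ be the component of $\bar u$ in $\Gamma_\delta$. For each $s\in C$ and all large $\beta<\delta$, the node $s\res\beta$ lies in the component of $\bar u\res\beta$. So Claim \ref{cl:ext} applies to $C$, and the pointwise infimum $\ell_0$ restricts to $\rho(r)$ on $K$. By Lemma \ref{lem:restrict} there is a decisive $\ell_1\le\ell_0$ with $\ell_1\res K\le\ell$. Add $(C,\ell_1)$ to $f$, and extend the result to some $r'\in D$. Then $\rho(r')\le\ell$. In the case of a pair, do the same for the two distinct components separately.

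The generic filter meets $D$ in a nice filter. Its image under $\rho$ is the filter in the claim, which is therefore nice by Lemma \ref{lem:nice}(3).
\end{claimproof}

Applied to a single vertex, an edge and a pair, Claim \ref{cl:gen} gives the niceness of $h_x$ and properties 2 and 3. For property 4, apply it to the path from $s\cat c$ to $t\cat c$. The resulting filter contains the labelling which $\Phi$ gives to the path from $s$ to $t$, and this labelling decides.
\end{proof}

\section{Glimm--Effros dichotomy in the generalized Solovay model}\label{sec:dich}

\subsection{Tree relations}

By (T1) and (T2), a tree relation is determined by its \textit{code}, the set of pairs $(s,t)$ of nodes of equal length such that $(s\cat c)\,R\,(t\cat c)$ for all $c$. So there are at most $2^\mu$ tree relations, and all belong to $W$.

\begin{lemma}\label{lem:nonsmooth}
If $R$ is a tree relation, then $2^\mu/R$ is not smooth in $W$.
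\end{lemma}

\begin{proof}
Let $F\in W$ be an $R$-invariant function from $2^\mu$ to the power set of an ordinal. We may assume that $F$ is $V$-definable. Take a nice $x\in2^\mu$ with $x(0)=0$, and obtain $y$ by flipping coordinate $0$. Then $y$ is nice and $(x,y)$ is an edge. By (T3) it suffices to show that $F(x)=F(y)$.

Suppose $\alpha$ belongs to exactly one of $F(x)$ and $F(y)$. By Lemma \ref{lem:nice}(2), there is $\beta>0$ such that $F(x')\ne F(y')$ for all nice $x'\supseteq x\res\beta$ and $y'\supseteq y\res\beta$. Take $s_\varepsilon\supseteq x\res\beta$ and a nice $z\supseteq s_\varepsilon\cat0$. Obtain $x'$ from $z$ by flipping coordinate $\varepsilon$, and $y'$ from $z$ by flipping coordinate $0$. Then $F(x')\ne F(y')$. But $(z,x')$ and $(z,y')$ are edges, so $x'\,R\,y'$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dich}]
The alternatives are exclusive by Lemma \ref{lem:nonsmooth}. Let $X$ be nonempty, and take $\Xi$ and $\iota$ as in \S\ref{sec:pre}.

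\medskip\noindent\underline{(Case I)} $\iota$ is injective.

Then $X$ is smooth. If $X=\mu^\mu/E$, it injects into $2^{<\kappa}$.

\medskip\noindent\underline{(Case II)} $\iota$ is not injective.

Take distinct indistinguishable $c,d\in X$. They lie in the range of $\Xi(\eta,\cdot)$ for the same $\eta$. So there are $P=\xi^{<\mu}$, a nice filter $h_0$ on $P$ and names $\sigma,\tau$ such that the functions
\[
a(h)=\Xi(\eta,\sigma[h]),\qquad b(h)=\Xi(\eta,\tau[h])
\]
satisfy $a(h_0)=c$ and $b(h_0)=d$. For $p\in h_0$, the $V$-definable set $\{a(h)\mid h\ni p\text{ nice}\}$ contains $c$, and hence $d$. Thus $h=h_0$ satisfies
\begin{equation}\label{eq:star}
a(h)\ne b(h),\text{ and for each }p\in h\text{ there is a nice }h'\ni p\text{ with }a(h')=b(h).
\end{equation}
By Lemma \ref{lem:nice}(2), after replacing $P$ by the isomorphic cone below a condition, all nice filters satisfy \eqref{eq:star}.

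Given $p\in P$, take a nice $h\ni p$ and take $h'$ as in \eqref{eq:star}. Apply Lemma \ref{lem:edge} to $h,h'$ and restrict the resulting poset below a suitable condition, using Lemma \ref{lem:nice}(2). We obtain $(Q_p,\pi,\pi')$ which links $p$ to itself and satisfies
\begin{equation}\label{eq:edge}
a(\pi'(k))=b(\pi(k))\quad\text{for all nice }k.
\end{equation}
This property of a triple is $V$-definable, so we can choose the triples in $V$. Their disjoint union $(Q,\pi,\pi')$ satisfies \eqref{eq:edge} and links each condition to itself.

Apply Proposition \ref{prop:hom} to $\Gz$, and put $x\,R\,y$ if $a(h_x)=a(h_y)$. By \eqref{eq:star}, the hypothesis of Lemma \ref{lem:mutual} holds. So property 3 gives (T1). Property 4 gives (T2). If $(x,y)$ is an edge, then $a(h_y)=b(h_x)\ne a(h_x)$ by property 2, \eqref{eq:edge} and \eqref{eq:star}. This gives (T3).

So $R$ is a tree relation, and $x\mapsto a(h_x)$ induces an injection of $2^\mu/R$ into $X$. The map $x\mapsto\sigma[h_x]$ is continuous by property 1. If $X=\mu^\mu/E$, it reduces $R$ to $E$.
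\end{proof}

\subsection{The relation $E_0$}

\begin{proof}[Proof of Theorem \ref{thm:E0}]
Suppose $\mathcal{U}\in W$ is an ultrafilter on $X$ as in the statement. Absorb parameters so that it is $V$-definable, and take $\Xi$ and $\iota$ as in \S\ref{sec:pre}. By its completeness, $\mathcal{U}$ concentrates on a single triple $(\eta,P,\sigma)$, and then on a single value of $t(c)$. So one fibre $Z$ of $\iota$ is in $\mathcal{U}$. This set is $V$-definable and has more than one element. By Lemma \ref{lem:iota}, it has no nonempty proper $V$-definable subset.

Let $a$ be the function given by the triple. Passing to a cone of $P$, we may assume that $a(h)\in Z$ for all nice $h$. Then for every $p\in P$,
\[
\{a(h)\mid h\ni p\text{ nice}\}=Z .
\]
So Lemma \ref{lem:mutual} applies to $a$. Also, for all $p,p'$ there are nice $h\ni p$ and $h'\ni p'$ with $a(h)=a(h')$. As in the previous proof, we obtain $(Q,\pi,\pi')$ which links any two conditions and satisfies $a(\pi(k))=a(\pi'(k))$ for all nice $k$.

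In $V$, list the eventually zero members of $2^\mu$ as $\langle z_\delta\mid\delta<\mu\rangle$, with repetitions, so that $z_\delta$ vanishes from $\delta$ on. Let $N_\delta\subseteq2^\delta$ be the group generated by $\{z_\beta\res\delta\mid\beta<\delta\}$ under addition modulo $2$. Each coset of $N_{\delta+1}$ is a union of one or two copies of cosets of $N_\delta$. Joining the two copies by an edge in the latter case, we get a forest system whose components at level $\delta$ are the cosets of $N_\delta$. The components of its limit are the $E_0$-classes. Proposition \ref{prop:hom} and Lemma \ref{lem:mutual} now give
\[
x\,E_0\,y\iff a(h_x)=a(h_y).
\]
Hence $2^\mu/E_0$ injects into $X$. If $X=\mu^\mu/E$, then $x\mapsto\sigma[h_x]$ is a continuous reduction.

For the converse it suffices to find such an ultrafilter on $2^\mu/E_0$. For $\nu<\kappa$, let $A_\nu$ be the set of classes of those $x\in2^\mu$ which are nice over $V[G_\nu]$. These sets are nonempty, and they decrease by Fact \ref{fact:levy}(2). Bounded changes preserve niceness. So by Lemma \ref{lem:nice}(2), each $V[G_\nu]$-definable subset of $2^\mu/E_0$ contains $A_\nu$ or is disjoint from it.

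Let $\mathcal{U}$ consist of the subsets of $2^\mu/E_0$ in $W$ which contain some $A_\nu$. It is an ultrafilter. It is nonprincipal, since the class of a member of $V[G_\nu]$ is not in $A_\nu$. The terms of a well-ordered sequence in $W$ are all definable over one $V[G_\nu]$, and if they are in $\mathcal{U}$ then they all contain $A_\nu$. Finally, by the remark after Lemma \ref{lem:edge}, every $\LL$-generic $G'$ with $V[G']=V[G]$ yields the same $\mathcal{U}$. So $\mathcal{U}$ is $V$-definable and belongs to $W$.
\end{proof}

\section{Size of a basis}\label{sec:basis}

\subsection{Homogeneous tree relations}

Let $x,y$ be connected in $\Gz$, and let $\delta_1<\dots<\delta_n$ be the letters on the path between them. Outside these coordinates, $y$ and each $s_{\delta_i}$ agree with $x$. For $i\le n$ let $v_i=\langle s_{\delta_i}(\delta_j)\mid j<i\rangle$. Let $v_{n+1}$ and $v_{n+2}$ list the values of $x$ and of $y$ at $\delta_1,\dots,\delta_n$. We call $\langle v_1,\dots,v_{n+2}\rangle$ the \textit{pattern} of $(x,y)$.

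A tree relation $R$ is \textit{homogeneous} if, for connected $x$ and $y$, the truth value of $x\,R\,y$ depends only on the pattern. There are countably many patterns, and so at most $2^{\aleph_0}$ homogeneous tree relations.

\begin{theorem}\label{thm:homog}
Assume $(\ast\ast)$. For each tree relation $R$ there is a homogeneous tree relation which continuously reduces to $R$.
\end{theorem}

\begin{proof}
Absorb the code of $R$ into the ground model, using some $\LL_\nu$ equivalent to a poset $\coll(\mu,\xi)$. We work in the new $V$. There $\mu$ is inaccessible, and $2^{<\mu}$ forces that $\mu$ is measurable. Let $\dot x$ name the generic branch. The set $\dot A=\{\varepsilon\mid s_\varepsilon\subseteq\dot x\}$ is forced to be unbounded in $\mu$. Let $\dot U$ name a nonprincipal $\mu$-complete ultrafilter on $\dot A$.

A \textit{scheme} of depth $n$ at level $\beta$ is a sequence
\[
\Sigma=\langle(t_1,v_1),\dots,(t_{n+2},v_{n+2})\rangle,
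\]
where the \textit{nodes} $t_i\in2^\beta$ are pairwise connected, $v_i\in2^{i-1}$ for $i\le n$, and $v_{n+1},v_{n+2}\in2^n$. There are fewer than $\mu$ schemes at each level. Let $\Sigma\cat c$ be the result of appending $c$ to all nodes. If $n>0$ and $s_\varepsilon=t_1\cat c$, define $\Sigma[\varepsilon]$ by deleting the first entry and replacing each other entry $(t,\langle i\rangle\cat v)$ by $(t\cat c\cat i,v)$. This is a scheme of depth $n-1$ at level $\varepsilon+1$.

By recursion on the depth we assign values $\val(\Sigma)\in\{0,1\}$ to some schemes, so that:
\begin{enumerate}
\item[(V1)] if $\Sigma$ has a value, then every $\Sigma\cat c$ has the same value;
\item[(V2)] for each $\Sigma$, some $\Sigma\cat c$ has a value.
\end{enumerate}
At depth $0$, the value is $1$ if $(t_1,t_2)$ is in the code of $R$, and $0$ otherwise. Then (V1) holds by (T2).

Suppose depth $n$ has been treated. By (V1) and (V2), for each $\varepsilon$ we can choose $d^n_\varepsilon\in2^{<\mu}$, extending $d^{m}_\varepsilon$ for $m<n$, so that $\Sigma\cat d^n_\varepsilon$ has a value for every $\Sigma$ of depth $n$ at level $\varepsilon+1$. For $\Sigma$ of depth $n+1$ at level $\beta$, put $\val(\Sigma)=i$ if
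\[
t_1\Vdash\{\varepsilon\in\dot A\setminus\beta\mid\val(\Sigma[\varepsilon]\cat d^n_\varepsilon)=i\}\in\dot U .
\]
Then (V1) and (V2) hold, since $(\Sigma\cat c)[\varepsilon]=\Sigma[\varepsilon]$ whenever the left side is defined. Let $d_\varepsilon=\bigcup_nd^n_\varepsilon$.

We construct a strictly increasing map $\psi\colon2^{<\mu}\to2^{<\mu}$ level by level, with the following properties.
\begin{enumerate}
\item[(a)] $\psi$ maps edges to edges. If $s,t$ are connected, then for each $c$ there is $c'$ with $\psi(s\cat c)=\psi(s)\cat c'$ and $\psi(t\cat c)=\psi(t)\cat c'$.
\item[(b)] For each scheme $\Sigma$, the scheme $\psi(\Sigma)$ obtained by applying $\psi$ to the nodes has a value.
\item[(c)] If $\Sigma$ has positive depth and first node $s_\delta$, then $\psi(\Sigma[\delta])$ and $\psi(\Sigma)$ have the same value.
\end{enumerate}
Choose $\psi(\emptyset)$ so that (b) holds for the countably many schemes at level $0$. At limit levels take unions. Then (b) persists by (a) and (V1), because each scheme is inherited from an earlier level.

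Let $C$ be a component at level $\delta$. If $s_\delta\notin C$, for $t\in C$ let $\psi(t\cat i)$ be $\psi(t)$ followed by $\omega$ copies of $i$. Suppose $s_\delta\in C$. By (b) and the $\mu$-completeness of $\dot U$, there is $\varepsilon$ with $s_\varepsilon\supseteq\psi(s_\delta)$ such that
\[
\val(\psi(\Sigma)[\varepsilon]\cat d_\varepsilon)=\val(\psi(\Sigma))
\]
for all $\Sigma$ of positive depth with first node $s_\delta$. Write $s_\varepsilon=\psi(s_\delta)\cat c$, and for $t\in C$ put
\[
\psi(t\cat i)=\psi(t)\cat c\cat i\cat d_\varepsilon .
\]
The new edge is mapped to an edge with letter $\varepsilon$. Property (b) holds by the choice of $d_\varepsilon$. Property (c) holds because $\psi(\Sigma[\delta])=\psi(\Sigma)[\varepsilon]\cat d_\varepsilon$.

Now return to $V[G]$. Extend $\psi$ continuously to $2^\mu$, and put $x\,R'\,y$ if $\psi(x)\,R\,\psi(y)$. Since edges go to edges, $R'$ satisfies (T3).

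To check (T1), suppose $x,y$ are not connected. By \eqref{eq:conn} there is a least $\delta$ such that $x\res\delta$ and $y\res\delta$ are not connected. If $\delta=\beta+1$, then $x(\beta)\ne y(\beta)$ and $s_\beta$ is not in the component of $x\res\beta$. If $\delta$ is a limit, then $x(\beta)\ne y(\beta)$ for infinitely many $\beta<\delta$, and each such step adds a difference between the images. In both cases $\psi(x)$ and $\psi(y)$ differ at infinitely many coordinates. So they are not connected, and $x\,R'\,y$ fails.

Finally, let $x,y$ be connected, with letters $\delta_1<\dots<\delta_n$ and pattern $\langle v_1,\dots,v_{n+2}\rangle$. Let $\Sigma_0$ be the scheme at level $0$ with entries $(\emptyset,v_i)$. Let $\Sigma_i=(\Sigma_{i-1}\cat c_i)[\delta_i]$, where $c_i$ is the segment of $x$ from the level of $\Sigma_{i-1}$ up to $\delta_i$. By induction, the nodes of $\Sigma_i$ are initial segments of $s_{\delta_{i+1}},\dots,s_{\delta_n},x,y$, and the first node of $\Sigma_{i-1}\cat c_i$ is $s_{\delta_i}$. By (a), (c) and (V1), all $\psi(\Sigma_i)$ have the same value. The value of $\psi(\Sigma_n)$ is $1$ exactly when $x\,R'\,y$, and $\Sigma_0$ depends only on the pattern. So $R'$ is homogeneous, which also gives (T2).
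\end{proof}

\subsection{Incompatible tree relations}\label{sec:incomp}

Call two tree relations \textit{compatible} if, in $W$, some non-smooth set injects into both quotients. A basis is at least as large as any family of pairwise incompatible tree relations.

Let $M$ be the free abelian group with basis $\{e_\delta\mid\delta<\mu\}$. For $m\in M$, let $\|m\|$ be the sum of the absolute values of its coefficients. Let $\tp(m)$ be the largest $\delta$ with a nonzero coefficient, and let $\tp(0)=0$. Let $Y=\bigoplus_{j<\omega}M$. For $u\in Y$ write $\|u\res j\|=\sum_{i<j}\|u_i\|$. Put
\[
m_j=2^{3^j},\qquad I_j=[m_j,m_j^2].
\]

A \textit{design} is a set $B$ of triples $(j,\xi,\delta)$ with $j<\omega$ even and $\xi<\delta<\mu$. Fix a design $B$. For $j\ge1$, say that $\delta$ \textit{acts on $u$ at level $j$} if
\[
\|u\res j\|\in I_j,\quad\text{and either $j$ is odd or }(j,\tp(u_{j-1}),\delta)\in B .
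\]
Define $\gamma_\delta(u)$ by adding $e_0$ to $u_0$, and adding $e_\delta$ to $u_j$ for each $j$ at which $\delta$ acts on $u$.

The change in coordinate $j$ depends only on $u\res j$. So the equation $\gamma_\delta(u)=u'$ has a unique solution, found by recursion on $j$. The solution has finite support, because $\|u\res j\|\le\|u'\res j\|+j<m_j$ for large $j$. Thus $\gamma_\delta$ is a permutation of $Y$. Note that $\gamma_\delta(0)=(e_0,0,0,\dots)$ for every $\delta$.

For an edge $(x,y)$ of $\Gz$ with letter $\delta$, let $w(x,y)=\gamma_\delta$ and $w(y,x)=\gamma_\delta^{-1}$. Extend this along paths by $w(x,z)=w(x,y)w(y,z)$. We regard $w(x,y)$ both as a permutation and as a word, in which the largest letter occurs exactly once. Put $\pos_x(y)=w(x,y)(0)$, and define
\[
x\,R_B\,y\iff x,y\text{ are connected and }\pos_x(y)=0 .
\]
If $y$ and $z$ are connected to $x$, then $y\,R_B\,z$ if and only if $\pos_x(y)=\pos_x(z)$. It follows that $R_B$ is a tree relation.

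A sequence $\langle F_\alpha\mid\alpha<\mu\rangle$ of nonempty finite subsets of $\mu$ is a \textit{block sequence} if $\max F_\alpha<\min F_{\alpha'}$ whenever $\alpha<\alpha'$.

\begin{prop}\label{prop:compat}
Let $B^1,B^2$ be designs such that $R_{B^1}$ and $R_{B^2}$ are compatible. Then for every sufficiently large even $j$ there is a block sequence $\langle F_\alpha\mid\alpha<\mu\rangle$ such that
\[
\{j\}\times F_\alpha\times F_{\alpha'}\not\subseteq B^1\setminus B^2\qquad\text{for all }\alpha<\alpha' .
\]
\end{prop}

\begin{proof}
There is a non-smooth $Z\subseteq(2^\mu/R_{B^1})\times(2^\mu/R_{B^2})$ in $W$ which is the graph of a partial injection. Absorb parameters so that $Z$, $B^1$ and $B^2$ are $V$-definable and Lemma \ref{lem:iota} applies to $Z$. Take distinct indistinguishable $c,d\in Z$. Below we work with pairs, and use the design $B^i$ in coordinate $i$.

For $x=(x^1,x^2)$, let $S(x)\subseteq Y\times Y$ be the set of all $(\pos_{x^1}(y^1),\pos_{x^2}(y^2))$, where $(y^1,y^2)$ represents an element of $Z$ and $y^i$ is connected to $x^i$. This is the graph of a partial injection of $Y$.

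Fix a representative $x$ of $c$, and put $S=S(x)$. Then $0=(0,0)\in S$. For each $\beta<\mu$, the component of $x^i\res\beta$ is a member of $V$ which depends only on $c$. By indistinguishability and \eqref{eq:conn}, the representatives of $d$ are connected to $x$ in both coordinates. Let $b=(b^1,b^2)\in S$ be their position. Both $b^i$ are nonzero, since $c$ and $d$ differ in both coordinates.

\begin{claim}\label{cl:loop}
There are $N<\omega$ and $\rho<\mu$ with the following property. For each $A\subseteq S$ of size $<\mu$ and each $\beta\in[\rho,\mu)$, there is a pair of words $w=(w^1,w^2)$ of length at most $N$ such that:
\begin{itemize}
\item $w(0)=b$ and $w[A]\subseteq S$;
\item each letter is either $<\rho$ or $\ge\beta$;
\item in each $w^i$ the largest letter is $\ge\beta$ and occurs exactly once.
\end{itemize}
\end{claim}

\begin{claimproof}
Write $S$ as an increasing union of sets $A_\alpha$, $\alpha<\mu$, of size $<\mu$. Each $A_\alpha$ is in $V$. Consider the elements of $Z$ having a representative $x'$ which agrees with $x$ below $\alpha$ and satisfies $A_\alpha\subseteq S(x')$. They form a $V$-definable set containing $c$. So $d$ has such a representative $x'$.

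Let $w_\alpha=w(x,x')$. Then $w_\alpha(0)=b$ and $w_\alpha[A_\alpha]\subseteq w_\alpha[S(x')]=S$. In both coordinates the largest letter is $\ge\alpha$ and occurs once. By Fodor's lemma, for stationarily many $\alpha$ the lengths are bounded by a fixed $N$ and the letters below $\alpha$ are below a fixed $\rho$. Given $A$ and $\beta$, use a large enough such $\alpha$.
\end{claimproof}

We call such a $w$ a \textit{step for $(A,\beta)$}. Its letters $<\rho$ are \textit{old}, and the others are \textit{new}. In the next claim we fix one coordinate and omit its superscript. Let $k$ be least with $b_k\ne0$.

\begin{claim}\label{cl:calc}
The following holds for all sufficiently large $p<\omega$. Let $u=w_n\cdots w_1(0)$, where $n=2m_p$ and $w_1,\dots,w_n$ are steps, and let $w$ be a step. Then $w(u)$ is obtained from $u$ by adding $b_k$ to coordinate $k$, and adding $\pm e_\delta$ to coordinate $p$ for each occurrence of $\gamma_\delta^{\pm1}$ in $w$ such that $p$ is odd or $(p,\tp(u_{p-1}),\delta)\in B$.
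\end{claim}

\begin{claimproof}
The changes which a word makes in coordinates $\le k$ depend only on the coordinates $<k$. So if $v\res k=0$, then a step leaves these coordinates zero and adds $b_k$ to $v_k$, as it does for $v=0$. Hence $u\res k=0$ and $u_k=nb_k$.

Let $u'$ be any point visited while $w$ is applied to $u$ letter by letter, including both ends. Each letter changes each coordinate by norm at most $1$. So for $l>k$,
\[
n-N\le\|u'\res l\|\le(n+1)Nl .
\]
Take $p>k+1$ so large that $N\le m_p$ and $(2m_p+1)N(p+1)\le m_p^2$. Then $\|u'\res p\|\in I_p$. For $k<l<p$ we have $\|u'\res l\|\ge m_p>m_l^2$. For $l>p$ we have $\|u'\res l\|<m_l$, because $m_l/l\ge m_p^3/(p+1)>(n+1)N$. So no letter acts at any level above $k$ other than $p$. In particular $u'_{p-1}=u_{p-1}$, and the letters acting at level $p$ are those stated.
\end{claimproof}

Let $j$ be even and so large that Claim \ref{cl:calc} holds for $p=j-1$ and $p=j$, in both coordinates. Put $n=2m_j$. A \textit{test point} is a member of $S$ of the form $w_n\cdots w_1(0)$, where the $w_l$ are steps.

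For each $\beta\in[\rho,\mu)$ there is a test point $u$ with $\tp(u^i_{j-1})\ge\beta$ for $i=1,2$. To see this, choose the steps successively. Let $w_{l+1}$ be a step for $(\{w_l\cdots w_1(0)\},\beta_l)$, where $\beta_l\ge\beta$ is above all letters used so far. Then $u\in S$. For $l=2m_{j-1}$, let $\varepsilon\ge\beta$ be the largest letter of $w^i_{l+1}$. It occurs only once in the whole product $w^i_n\cdots w^i_1$. Since $j-1$ is odd, Claim \ref{cl:calc} shows that it acts at level $j-1$. So the coefficient of $e_\varepsilon$ in $u^i_{j-1}$ is $\pm1$.

We now define $F_\alpha$ by recursion. Take $\beta\ge\rho$ above all earlier blocks, and let $A$ be the set of test points chosen at earlier stages. Choose the following objects.
\begin{itemize}
\item A test point $u_\alpha$ such that $\xi^i_\alpha=\tp((u^i_\alpha)_{j-1})\ge\beta$ for $i=1,2$.
\item A step $w_\alpha$ for $(A,\beta)$.
\item A step $\tilde w_\alpha$ for $(A,\tilde\beta)$, where $\tilde\beta$ is above all letters of $w_\alpha$.
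\end{itemize}
Let $F_\alpha$ consist of $\xi^1_\alpha$, $\xi^2_\alpha$ and the new letters of $w_\alpha$ and $\tilde w_\alpha$. This defines a block sequence.

Suppose that $\alpha<\alpha'$ and $\{j\}\times F_\alpha\times F_{\alpha'}\subseteq B^1\setminus B^2$. Write $u=u_\alpha$, $w=w_{\alpha'}$ and $\tilde w=\tilde w_{\alpha'}$. Both $w(u)$ and $\tilde w(u)$ belong to $S$. We compute them by Claim \ref{cl:calc} with $p=j$.

In the second coordinate no letter $\delta$ satisfies $(j,\xi^2_\alpha,\delta)\in B^2$. For new letters this is our assumption, and for old letters it holds because $\delta<\rho\le\xi^2_\alpha$. So $w^2(u^2)=\tilde w^2(u^2)$.

In the first coordinate, the largest letter $\varepsilon$ of $\tilde w^1$ satisfies $(j,\xi^1_\alpha,\varepsilon)\in B^1$. It occurs once in $\tilde w^1$ and does not occur in $w^1$. So $w^1(u^1)\ne\tilde w^1(u^1)$. This contradicts the fact that $S$ is the graph of a partial injection.
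\end{proof}

Call $\chi\colon[\mu]^2\to\mu$ a \textit{strong coloring} if for each block sequence and each $i<\mu$ there are $\alpha<\alpha'$ such that $\chi$ has constant value $i$ on $F_\alpha\times F_{\alpha'}$. The existence of such a coloring is Shelah's principle $\mathrm{Pr}_1(\mu,\mu,\mu,\omega)$.

\begin{fact}[Todor\v{c}evi\'c \cite{Tod}, Rinot \cite{Rin}]\label{fact:pr1}
If $\mu$ is regular, uncountable and not weakly compact in $L$, then $\square(\mu)$ holds. If $\mu>\omega_1$ is regular and $\square(\mu)$ holds, then there is a strong coloring.
\end{fact}

For successor cardinals we include the argument of Galvin \cite{Gal}.

\begin{lemma}\label{lem:galvin}
If $\mu=\lambda^+=2^\lambda$, then there is a strong coloring.
\end{lemma}

\begin{proof}
List as $\langle\mathcal{A}_\eta\mid\eta<\mu\rangle$ all families of $\lambda$ pairwise disjoint nonempty finite subsets of $\mu$. For a finite $F$ lying above $\bigcup\mathcal{A}_\eta$, let $\mathcal{A}(\eta,i,F)$ be the set of $a\in\mathcal{A}_\eta$ such that $\chi$ has constant value $i$ on $a\times F$.

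We define $\chi(\cdot,\delta)$ by recursion on $\delta$. Consider the triples $(\eta,i,F)$ such that $\eta,i<\delta$, $F\subseteq\delta$ is finite, $F\cup\{\delta\}$ lies above $\bigcup\mathcal{A}_\eta$, and $|\mathcal{A}(\eta,i,F)|=\lambda$. There are at most $\lambda$ such triples. By a recursion of length $\lambda$, choose $\lambda$ members of each $\mathcal{A}(\eta,i,F)$ so that all chosen sets are pairwise disjoint. Put $\chi(\xi,\delta)=i$ if $\xi$ lies in a set chosen for $(\eta,i,F)$, and $\chi(\xi,\delta)=0$ for all other $\xi<\delta$.

By induction on $|F|$, we have $|\mathcal{A}(\eta,i,F)|=\lambda$ whenever $F$ lies above $\eta$, $i$ and $\bigcup\mathcal{A}_\eta$. Given a block sequence, apply this to $\mathcal{A}_\eta=\{F_\alpha\mid\alpha<\lambda\}$ and a late enough block $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:dich}, the quotients by tree relations form a basis. So $\bs(\mu)\le2^\mu$.

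For a set $r$ of even numbers, let $B_r=\{(j,\xi,\delta)\mid j\in r,\ \xi<\delta<\mu\}$. If $r\setminus r'$ is infinite, then the conclusion of Proposition \ref{prop:compat} fails for $B_r$ and $B_{r'}$, at every $j\in r\setminus r'$. So an almost disjoint family of size $2^{\aleph_0}$ yields that many pairwise incompatible tree relations. This proves part 1.

Under the hypothesis of part 2, there is a strong coloring $\chi$ in $V[G]$, by Lemma \ref{lem:galvin} or Fact \ref{fact:pr1}. For $T\subseteq\mu$ let
\[
B^T=\{(j,\xi,\delta)\mid j\text{ is even},\ \xi<\delta<\mu,\ \chi(\xi,\delta)\in T\}.
\]
Suppose $i\in T\setminus T'$. Each block sequence has two blocks on whose product $\chi$ has constant value $i$. So the conclusion of Proposition \ref{prop:compat} fails for $B^T$ and $B^{T'}$. This gives $2^\mu$ pairwise incompatible tree relations, and proves part 2.

Under $(\ast\ast)$, the quotients by homogeneous tree relations form a basis, by Theorems \ref{thm:dich} and \ref{thm:homog}. Together with part 1, this proves part 3.
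\end{proof}

\section{Linear orders in the generalized Solovay model}

Harrington, Marker and Shelah \cite{HMS} proved that the quotient of a Borel pre-linear ordering of the reals embeds into $(2^\alpha,\le_{\mathrm{lex}})$ for some ordinal $\alpha$. In the classical Solovay model every linearly orderable quotient of the reals is smooth, by Kanovei's theorem, since $2^\omega/E_0$ is not linearly orderable there. Neither statement holds at uncountable $\mu$.

\begin{cor}\label{cor:lin}
Assume $(\ast)$. There are $2^{\aleph_0}$ Borel pre-linear orderings of $2^\mu$ whose quotients have the following properties in $W$.
\begin{enumerate}
\item None of them embeds, or even injects, into $(2^\alpha,\le_{\mathrm{lex}})$ for any ordinal $\alpha$.
\item Every set which injects into two of them is smooth.
\end{enumerate}
If $\mu$ is a successor cardinal or is not weakly compact in $L$, then there are $2^\mu$ such orderings.
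\end{cor}

\begin{proof}
By Lemma \ref{lem:nonsmooth} and the proof of Theorem \ref{thm:main}, it suffices to find, for each design $B$, a Borel pre-linear ordering whose associated equivalence relation is $R_B$.

Order $M$ by the sign of the top coefficient, and order $Y$ by the first difference. Each $\gamma_\delta$ preserves this order, because its change in coordinate $j$ depends only on the earlier coordinates. For connected $x$ and $y$, put $x\preceq y$ if $\pos_x(y)\ge0$. This is a pre-linear ordering of each component of $\Gz$, with associated equivalence relation $R_B$.

It remains to order the components. Send $x$ to the set of nodes which are connected to an initial segment of $x$, and identify $\mathcal{P}(2^{<\mu})$ with $2^\mu$. This map is continuous, and by \eqref{eq:conn} it is a complete invariant for connectedness. Compare points in different components by comparing their invariants lexicographically.
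\end{proof}

\end{document}
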